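\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\wpi}{\widehat\pi}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Slow sites in zero-range systems: a short proof]{A short proof of the hydrodynamic limit for zero-range systems with slow sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two hydrodynamic limit theorems of Sethuraman and Xue for symmetric zero-range processes on $\Z/N\Z$ with finitely many defects. It covers rates $g(n)\sim n^\alpha$ with $0<\alpha\le 1$, bounded rates, and all the defect strengths in those theorems.

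The proof follows the time integral of the jump rate at each site. This quantity is asymptotically Lipschitz in space, even across the defects, so the boundary conditions can be read off at the defect sites themselves. The nonlinearity is identified by coupling with stationary processes, through a one-line inequality for the squared difference of two height functions. No block estimate, Dirichlet form, spectral gap or equivalence of ensembles is used. The convergence obtained is uniform on bounded time intervals, and relative entropy serves only to fix the initial occupation of the super-slow sites.
\end{abstract}

\subjclass[2020]{60K35}
\keywords{zero-range, hydrodynamic limit, defect, condensation, boundary condition, coupling}

\maketitle

\section{Introduction}

The aim of this article is to show by elementary means how a nonlinear heat equation, together with its boundary conditions, arises from a symmetric zero-range process with finitely many `slow' sites. These limits were found by Sethuraman and Xue \cite{SX}. The results are theirs, and our contribution is the proof.

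For exclusion processes, boundary conditions created by slow bonds are derived in \cite{FGN}. For independent particles, traps are treated in \cite{JLT} and finite reservoirs in \cite{FFG}. With zero-range interactions, the jump rate is a nonlinear function of the occupation number, and the evolution of the density is not closed. In \cite{SX} it is closed by the `entropy' method \cite{GPV}, \cite{KL}. Local one-block and two-block estimates are obtained there from the Feynman--Kac formula, a Rayleigh expansion and the equivalence of ensembles. Two further variational estimates give a replacement at the defects and an energy bound. The study of slow reservoirs in \cite{AGNR} also rests on block estimates. We know of no other proof of the theorems of \cite{SX}.

The closest work that avoids block estimates is \cite{MMM}, which uses the $\ell^1$ stability of the basic coupling and obtains a rate of convergence. It assumes a smooth positive profile, linearly growing $g$ and no defects, so it does not apply here.

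\subsection{Sketch of results}
Particles leave a regular site holding $n$ particles at rate $g(n)\sim n^\alpha$ in each direction. At a defect near $x_j\in\T$, this rate is divided by $\lambda_jN^{\beta_j}$. In diffusive scale, the density solves $\partial_t\rho=\partial_{xx}\Phi(\rho)$ between the defects.

When $\alpha>0$, a defect is invisible if $\beta_j<\alpha$, carries an atom of mass $(\lambda_j\Phi(\rho(t,x_j)))^{1/\alpha}$ if $\beta_j=\alpha$, and imposes a Dirichlet condition if $\beta_j>\alpha$. When $g$ is bounded, a slow site caps $\Phi(\rho(t,x_j))$ at $1/\lambda_j$, and it can hold an atom only while the cap is attained. These statements are Theorems \ref{thm:alpha} and \ref{thm:bounded}.

\subsection{Proof ideas}
Let $U^N_t(k)$ be the jump rate at site $k$, integrated up to time $t$.

\subsubsection{Boundary derivations}
Up to a martingale, the discrete gradient of $U^N$ is the integrated particle current. Currents are bounded, and the relation between current and gradient is the same at a defect as elsewhere. So $U^N$ converges uniformly along subsequences to a function $U$ that is Lipschitz on the whole torus. At a defect, $\partial_tU^N$ is an explicit function of the number of particles there. This gives the boundary conditions with no replacement lemma.

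\subsubsection{Bulk derivation}
It remains to see that $u=\partial_tU$ equals $\Phi(\rho)$. We couple the process with a stationary one of density $c$ and square the difference of their height functions. The noise contributes $|g(n)-g(n')|$, and the drift dissipates $(n-n')(g(n)-g(n'))$. Since $n$ and $n'$ are integers and $g$ is monotone,
\begin{equation}\label{eq:key}
|g(n)-g(n')|\le (n-n')\big(g(n)-g(n')\big).
\end{equation}
In the limit this yields $(\rho-c)(u-\Phi(c))\ge0$ for every $c$, and hence $u=\Phi(\rho)$.

Several of the ingredients have a history. Coupling with equilibrium to obtain a family of macroscopic inequalities is the method of Rezakhanlou \cite{R} for asymmetric systems. Heights driven by the same noise are compared in $L^2$ in the theory of gradient interfaces \cite{FS}; see also \cite{CDS}, \cite{AD}. The final step is Minty's trick \cite{Mi}, with the stationary process in the role of an oscillating test function of Murat and Tartar (cf.\ \cite{Ev}). Our energy estimate is a standard argument for gradient flows of convex functionals (cf.\ \cite{B}). From \cite{SX} we borrow three ideas: domination by a process with reservoirs, the use of entropy at super-slow sites, and the uniqueness argument, for which \cite{SX} refers to \cite{JLT}. All three are proved below, and no result of \cite{SX} is assumed.

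The argument is one-dimensional and gives no rate. It also bypasses the local replacement lemmas of \cite{SX}, which have their own interest, and does not reprove them.

\subsection{Paper outline}
Sections \ref{sec:model} and \ref{sec:initial} set up the model, the initial measures and the coupling, and Section \ref{sec:results} states the theorems. Section \ref{sec:outline} contains two martingale estimates and then deduces the theorems from the later sections. Those sections are deterministic. They treat compactness (Section \ref{sec:compact}), the limit measures and their boundary behavior (Section \ref{sec:limit}), the bulk (Section \ref{sec:bulk}), the energy estimate (Section \ref{sec:energy}) and uniqueness (Section \ref{sec:unique}).

\section{Model description}\label{sec:model}

Write $\T_N=\Z/N\Z$, and let $\T=[0,1)$ be the unit torus. Throughout, $N$ is large and the time horizon $T>0$ is arbitrary but fixed.

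\begin{Cond}\label{cond:g}
The function $g:\N_0\to[0,\infty)$ is nondecreasing and Lipschitz, and it vanishes exactly at $0$. For some $\alpha\in[0,1]$, $g(n)/n^\alpha\to1$ as $n\to\infty$.
\end{Cond}

Thus $\alpha=0$ is the case of bounded rates, in which $g\uparrow1$.

The defects are indexed by $J=\{1,\dots,n_0\}$. They have distinct locations $x_j\in\T$ and strengths $\lambda_j>0$, $\beta_j\in\R$. If $\alpha=0$, we assume $\beta_j\le0$, as in \cite{SX}. Put $k_j=\lfloor x_jN\rfloor$ and $a_{k_j}=\lambda_jN^{\beta_j}$. All other sites are called \emph{regular} and have $a_k=1$. Let $g_k=g/a_k$, and let $e_k$ be the configuration with a single particle at $k$. The process $\eta_t$ on $\N_0^{\T_N}$ has generator $N^2L_N$, where
\[
L_Nf(\xi)=\sum_{k\in\T_N}\sum_{\pm}g_k(\xi(k))\big[f(\xi-e_k+e_{k\pm1})-f(\xi)\big].
\]

The \emph{super-slow} and \emph{critical} defects are
\[
J_s=\{j:\beta_j>\alpha\},\qquad
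J_c=\begin{cases}\{j:\beta_j=\alpha\}&\text{if }\alpha>0,\\ \{j:\beta_j=0,\ \lambda_j>1\}&\text{if }\alpha=0.\end{cases}
\]
The remaining ones form the \emph{sub-critical} set $J_b$. Let $\D_s=\{x_j:j\in J_s\}$, which is empty if $\alpha=0$.

A defect with $\beta_j=0$ and $\lambda_j=1$ is sub-critical and changes nothing. Adding one if necessary, we assume $0=x_1<\dots<x_{n_0}$, and we set $x_{n_0+1}=1$, $k_{n_0+1}=N$. The intervals $I_j=[x_j,x_{j+1}]$ are called \emph{arcs}. The letter $\Lambda$ always denotes an interval of regular sites.

\subsection{Invariant measures}
For $0\le\phi<\sup g$, let $P_\phi$ be the probability on $\N_0$ with weights proportional to $\phi^n/(g(1)\cdots g(n))$. We use the following standard facts \cite[Section 2.3]{KL}. The law $P_\phi$ has an exponential moment and increases stochastically with $\phi$. Its mean is an increasing homeomorphism from $[0,\sup g)$ onto $[0,\infty)$, whose inverse is denoted by $\Phi$.

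For $c\geq0$, let $\nu^N_c$ be the product measure with marginals $P_{a_k\Phi(c)}$, with one exception. If $\alpha=0$, we place infinitely many particles on each critical site. Such a site is a reservoir, governed by the conventions $g_k(\infty)=\Phi(c)$ and $\infty\pm1=\infty$. Since $a_k\le1$ at the other sites when $\alpha=0$, the measure $\nu_c^N$ is defined for every $c$. From the form of the weights, for all $k$ and all $f\ge0$,
\begin{equation}\label{eq:shift}
E_{\nu^N_c}\big[g_k(\xi(k))f(\xi)\big]=\Phi(c)\,E_{\nu^N_c}\big[f(\xi+e_k)\big].
\end{equation}
Hence the probability flux from $\xi+e_k$ to $\xi+e_{k\pm1}$ under $L_N$ is $\Phi(c)\nu_c^N(\xi)$, and so is the reverse flux. Thus $\nu^N_c$ is reversible.

\section{Initial measures}\label{sec:initial}

The empirical measure leaves out the super-slow sites:
\[
\pi^N_t=\frac1N\sum_{k\notin\{k_j:\,j\in J_s\}}\eta_t(k)\,\delta_{k/N}.
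\]
Fix a nonnegative measure $\pi_0=\rho_0(x)dx+\sum_{j\in J_c}\m_{0,j}\delta_{x_j}$ with $\rho_0\in L^1(\T)$, and set $\m_{0,j}=0$ for $j\notin J_c$. We write $\langle G,\pi\rangle=\int G\,d\pi$.

\begin{Cond}\label{cond:mu}
The law $\mu^N$ of $\eta_0$ has the following properties.
\begin{enumerate}
\item For each $G\in C(\T)$, $\langle G,\pi^N_0\rangle\to\langle G,\pi_0\rangle$ in probability.
\item If $J_s\ne\emptyset$, the relative entropy $H(\mu^N|\nu^N_{c_0})$ is $O(N)$ for some $c_0>0$.
\item For some $c'$, $\mu^N$ is stochastically dominated by $\nu^N_{c'}$.
\end{enumerate}
\end{Cond}

When $\alpha=0$, item (3) puts no restriction on the critical sites. It therefore combines items (3) and (3$'$) of \cite[Condition 3.1]{SX}. The only difference from that condition is that \cite{SX} requires an entropy bound also when $J_s=\emptyset$.

\subsection{Super-slow sites and relative entropy}
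Item (2) is used only in the next lemma.

\begin{Lem}\label{lem:super}
Let $j\in J_s$ and $\ell_N=(a_{k_j}\Phi(c_0))^{1/\alpha}$, so that $\ell_N/N\to\infty$. Then $\eta_0(k_j)/\ell_N\to1$ in probability.
\end{Lem}

\begin{proof}
Fix $\delta\in(0,1/2)$. The marginal $p$ of $\nu^N_{c_0}$ at $k_j$ satisfies $p(n)/p(n-1)=\ell_N^\alpha/g(n)$. By Condition \ref{cond:g}, there is $q<1$ such that, for large $N$, this ratio is at most $q$ when $n\ge(1+\delta)\ell_N$ and at least $1/q$ when $n\le(1-\delta)\ell_N$.

Let $r=\lfloor\delta\ell_N\rfloor$. Then $p(n)\le q^rp(n-r)$ for $n\ge(1+2\delta)\ell_N$, and $p(n)\le q^rp(n+r)$ for $n\le(1-2\delta)\ell_N$. Summing over $n$, the event $A=\{|\xi(k_j)/\ell_N-1|\ge2\delta\}$ has $\nu^N_{c_0}(A)\le2q^r$. The entropy inequality $\mu(A)\log(1/\nu(A))\le\log2+H(\mu|\nu)$ \cite[Appendix 1.8]{KL} now gives $\mu^N(A)=O(N/\ell_N)$.
\end{proof}

\subsection{Basic coupling}
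Attach to each directed bond $(k,k\pm1)$ an independent Poisson process of marks $(t,y)\in(0,\infty)^2$ with intensity $N^2dt\,dy$. At a mark, a process $\xi$ moves one particle along the bond if $y\le g_k(\xi_{t-}(k))$. There is no explosion, since either the number of particles is finite or the rates are bounded.

We use the same marks to construct $\eta$ and, for each rational $c>0$, a stationary process $\zeta^c$ started from $\nu^N_c$. The initial configurations are independent of the marks. All values of $N$ are placed on one probability space.

Fix a rational $b>c'$. If $\alpha=0$, take it so large that $\Phi(b)\ge1/\lambda_j$ for all $j\in J_c$. By item (3) and Strassen's theorem \cite[Theorem II.2.4]{L}, we may arrange that $\eta_0\le\zeta^b_0$. As long as $\eta\le\zeta^b$, the rates are ordered as well. So every jump of $\eta$ is also made by $\zeta^b$, and $\zeta^b$ jumps alone only from sites where it has more particles. Therefore
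\begin{equation}\label{eq:order}
\eta_t(k)\le\zeta^b_t(k),\qquad g_k(\eta_t(k))\le g_k(\zeta^b_t(k))\qquad\text{for all }t,k.
\end{equation}

From now on, $\e_N$ denotes a random variable that tends to $0$ in probability and does not depend on times, sites or intervals. It may change from line to line.

\begin{Lem}\label{lem:lln}
Fix $c$. For all $t\le T$ and all $\Lambda$,
\[
\frac1N\Big|\sum_{k\in\Lambda}\big(\zeta^c_t(k)-c\big)\Big|+\frac1N\Big|\sum_{k\in\Lambda}\big(g(\zeta^c_t(k))-\Phi(c)\big)\Big|\le\e_N .
\]
\end{Lem}

\begin{proof}
Let $Y(\zeta^c_t)$ be the maximum of the left side over $\Lambda$, and fix $\delta>0$. Under $\nu_c^N$, each sum has independent, identically distributed, centered terms with an exponential moment. Chernoff's bound gives $\nu^N_c(Y>\delta)\le4N^2e^{-\kappa N}$ for some $\kappa>0$.

Suppose that $Y(\zeta^c_t)>2\delta$ for some $t\le T$. Then either $Y(\zeta^c_T)>2\delta$, or the process jumps from a configuration with $Y>2\delta$ during $[0,T]$. Adding a particle changes $Y$ by $O(1/N)$. So by \eqref{eq:shift}, the expected number of such jumps is at most $2TN^3\Phi(c)\,\nu^N_c(Y>\delta)$, which tends to $0$.
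\end{proof}

Let $\xi$ be either $\eta$ or $\zeta^c$, and let $\gamma=b$ or $\gamma=c$ accordingly. By \eqref{eq:shift} and \eqref{eq:order}, $\E g_k(\xi_t(k))\le\Phi(\gamma)$ at every site. By \eqref{eq:order} and Lemma \ref{lem:lln}, for all $t\le T$ and all $\Lambda$,
\begin{equation}\label{eq:dom}
\frac1N\sum_{k\in\Lambda}\xi_t(k)\le\gamma\frac{|\Lambda|}N+\e_N,\qquad
\frac1N\sum_{k\in\Lambda}g(\xi_t(k))\le\Phi(\gamma)\frac{|\Lambda|}N+\e_N .
\end{equation}

\section{Results}\label{sec:results}

Assume Conditions \ref{cond:g} and \ref{cond:mu}. The following theorems contain Theorems 4.1 and 4.2 of \cite{SX}, where the convergence is stated at each fixed time.

\begin{Thm}\label{thm:alpha}
Let $\alpha>0$. The equation $\partial_t\pi_t=\partial_{xx}\Phi(\rho)$ on $\T\setminus\D_s$, with initial value $\pi_0$ and boundary conditions
\begin{equation}\label{eq:bc1}
\Phi(\rho(t,x_j))=\Phi(c_0)\quad(j\in J_s),\qquad
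\m_j(t)=\big(\lambda_j\Phi(\rho(t,x_j))\big)^{1/\alpha}\quad(j\in J_c),
\end{equation}
has a weak solution, which is unique up to a null set of times. It has a weakly continuous version $\pi_t$, and for all $G\in C(\T)$ and $\delta>0$,
\begin{equation}\label{eq:hdl}
\lim_{N\to\infty}\P\Big[\sup_{0\le t\le T}\big|\langle G,\pi^N_t\rangle-\langle G,\pi_t\rangle\big|>\delta\Big]=0 .
\end{equation}
\end{Thm}

\begin{Thm}\label{thm:bounded}
Let $\alpha=0$. The same conclusions hold with \eqref{eq:bc1} replaced by
\begin{equation}\label{eq:bc2}
\Phi(\rho(t,x_j))\le1/\lambda_j,\qquad
\m_j(t)=\m_j(t)\mathbf 1_{\{\Phi(\rho(t,x_j))=1/\lambda_j\}}\qquad(j\in J_c).
\end{equation}
\end{Thm}

Weak solutions are understood as in \cite{SX}.

\begin{Def}\label{def:weak}
A path of nonnegative measures $\pi_t=\rho(t,x)dx+\sum_{j\in J_c}\m_j(t)\delta_{x_j}$, with each $\m_j$ locally integrable on $[0,T)$, is a weak solution if
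\begin{enumerate}
\item $\rho\in L^2([0,T]\times\T)$ and $\Phi(\rho)\in L^2(0,T;H^1(\T))$;
\item the boundary conditions hold for a.e.\ $t$, where $\Phi(\rho(t,x_j))$ is the value at $x_j$ of the continuous version of $\Phi(\rho(t,\cdot))$;
\item for every $G\in C_c^\infty([0,T)\times(\T\setminus\D_s))$,
\begin{equation}\label{eq:weak}
\int_0^T\langle\partial_tG_t,\pi_t\rangle\,dt+\langle G_0,\pi_0\rangle+\int_0^T\!\!\int_\T\partial_{xx}G\;\Phi(\rho)\,dx\,dt=0 .
\end{equation}
\end{enumerate}
\end{Def}

\section{Proof outline}\label{sec:outline}

\subsection{Stochastic differentials}
For $\xi$ and $\gamma$ as in \eqref{eq:dom}, define the integrated rate and the current by
\begin{align*}
U^N_t(k)&=\int_0^tg_k(\xi_s(k))\,ds,\\
W^N_t(k)&=\frac1N\Big(\#\{\text{jumps }k+1\to k\text{ in }[0,t]\}-\#\{\text{jumps }k\to k+1\text{ in }[0,t]\}\Big).
\end{align*}
At every site other than a reservoir, conservation of particles reads
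\begin{equation}\label{eq:cons}
W^N_t(k)-W^N_t(k-1)=\big(\xi_t(k)-\xi_0(k)\big)/N .
\end{equation}

\begin{Lem}\label{lem:current}
There is a constant $C$ such that, for all $t\le T$,
\begin{align}
\Big|U^N_t(l)-U^N_t(k)-\frac1N\sum_{i=k}^{l-1}W^N_t(i)\Big|&\le\e_N&&(0\le k\le l\le N),\label{eq:a}\\
|W^N_t(l)-W^N_t(k)|&\le\gamma\frac{l-k}N+\e_N&&(k_j\le k\le l<k_{j+1}),\label{eq:b}\\
|W^N_t(k)|&\le C+\e_N&&(k\in\T_N).\label{eq:c}
\end{align}
\end{Lem}

\begin{proof}
The compensated currents $M_t(i)=W^N_t(i)-N\big(U^N_t(i+1)-U^N_t(i)\big)$ are orthogonal martingales, and
\[
\E M_T(i)^2=\E\big[U^N_T(i)+U^N_T(i+1)\big]\le2\Phi(\gamma)T .
\]
The left side of \eqref{eq:a} is $|S_t(k,l)|$, where $S_t(k,l)=N^{-1}\sum_{i=k}^{l-1}M_t(i)$. Doob's inequality gives $\E\sup_tS_t(k,l)^2\le C(l-k)/N^2$. Let $L=\lceil\sqrt N\rceil$, and write $S(0,l)=S(0,l')+S(l',l)$, where $l'$ is the largest multiple of $L$ not exceeding $l$. Bounding the maxima over $l'$ and over $l$ by sums,
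\[
\E\max_l\sup_{t\le T}S_t(0,l)^2\le C\Big(\frac NL\cdot\frac1N+N\cdot\frac L{N^2}\Big)=O(N^{-1/2}).
\]
Since $S(k,l)=S(0,l)-S(0,k)$, this proves \eqref{eq:a}.

By \eqref{eq:cons}, $W^N_t(l)-W^N_t(k)$ is the difference between the masses of $\{k+1,\dots,l\}$ at times $t$ and $0$. In \eqref{eq:b} these sites are regular, so both masses lie in $[0,\gamma(l-k)/N+\e_N]$ by \eqref{eq:dom}. This proves \eqref{eq:b}.

By \eqref{eq:dom} again, the first and last thirds of $(k_j,k_{j+1})$ contain sites $k$ and $l$ at which $U^N_T\le\Phi(\gamma)T+\e_N$. As $0\le U^N_t\le U^N_T$, \eqref{eq:a} bounds the average of $W^N_t$ over $[k,l)$. Then \eqref{eq:b} bounds each of its values on $[k_j,k_{j+1})$, which proves \eqref{eq:c}.
\end{proof}

When the processes must be distinguished, $U^N,W^N$ refer to $\eta$ and $U^{N,c},W^{N,c}$ refer to $\zeta^c$. Fix $c$ and an arc $I_j$. For $k_j\le k<k_{j+1}$, the difference of the height functions is
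\[
H^N_t(k)=W^N_t(k)-W^{N,c}_t(k)+\frac1N\sum_{i=k_j+1}^k\big(\eta_0(i)-\zeta^c_0(i)\big).
\]
For $k_j<k<k_{j+1}$, put
\[
z_t(k)=g(\eta_t(k))-g(\zeta^c_t(k)),\qquad F_t(k)=\big(H^N_t(k)+H^N_t(k-1)\big)z_t(k).
\]
The next lemma takes the place of the block estimates.

\begin{Lem}\label{lem:coupling}
Let $\psi\ge0$ be smooth, with compact support in $(0,T)\times(x_j,x_{j+1})$. Then
\[
\int_0^T\frac1N\sum_k\Big\{\partial_t\psi_t(\tfrac kN)\,H^N_t(k)^2-N\big[\psi_t(\tfrac kN)-\psi_t(\tfrac{k-1}N)\big]F_t(k)\Big\}dt\ge-\e_N .
\]
\end{Lem}

\begin{proof}
We drop $t$ and $N$ from the notation. By \eqref{eq:cons},
\[
w(k):=\eta(k)-\zeta^c(k)=N\big(H(k)-H(k-1)\big).
\]
The height $H(k)$ changes only when exactly one of the two processes jumps between $k$ and $k+1$. If both sites are regular, it changes by $-\sgn z(k)/N$ at rate $N^2|z(k)|$, and by $\sgn z(k+1)/N$ at rate $N^2|z(k+1)|$. So the drift of $H(k)^2$ is the left side of
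\begin{align*}
&2NH(k)\big[z(k+1)-z(k)\big]+|z(k)|+|z(k+1)|\\
&\qquad\le2NH(k)\big[z(k+1)-z(k)\big]+w(k)z(k)+w(k+1)z(k+1)\\
&\qquad=N\big[F(k+1)-F(k)\big],
\end{align*}
where the inequality is \eqref{eq:key}.

Apply Dynkin's formula to $N^{-1}\sum_k\psi_t(k/N)H_t(k)^2$, which vanishes at $t=0$ and $t=T$, and sum by parts. This gives the claim with $-\widetilde M_T$ on the right side, where $\widetilde M$ is a locally square integrable martingale. From the jump sizes and rates above,
\[
\langle\widetilde M\rangle_T\le\frac{C_\psi}N\Big(1+\sup_{t,k}|H_t(k)|\Big)^2\,\frac1N\sum_k\big(U^N_T(k)+U^{N,c}_T(k)\big).
\]
The supremum is bounded in probability by \eqref{eq:c} and \eqref{eq:dom}, and the last average has bounded expectation. Hence $\langle\widetilde M\rangle_T\to0$ in probability. So does $\widetilde M_T$, by Lenglart's inequality $\P[|\widetilde M_T|\ge\delta]\le\theta/\delta^2+\P[\langle\widetilde M\rangle_T\ge\theta]$, valid for all $\delta,\theta>0$ \cite[Lemma I.3.30]{JS}.
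\end{proof}

\subsection{Proof of Theorems \ref{thm:alpha} and \ref{thm:bounded}}\label{sec:main}
We treat the two theorems together.

\smallskip
\emph{Step 1.} Consider the errors in the following statements:
\begin{itemize}
\item Condition \ref{cond:mu}(1), for a countable dense set of functions $G$;
\item Lemmas \ref{lem:super}, \ref{lem:lln} and \ref{lem:current}, for all the processes;
\item Lemma \ref{lem:coupling}, for all $j$, all rational $c$, and all admissible $\psi$ obtained from one fixed nonnegative bump function by rational translations and dilations.
\end{itemize}
These are countably many sequences, each tending to $0$ in probability. So every sequence of values of $N$ has a subsequence along which they all tend to $0$ almost surely. Fix such a subsequence, and an outcome for which they all do. We call the result a \emph{good sequence}. Sections \ref{sec:compact}--\ref{sec:energy} concern a fixed good sequence, so there each $\e_N$ is simply $o(1)$.

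\smallskip
\emph{Step 2.} By Lemma \ref{lem:compact}, every subsequence of the good sequence has a further subsequence along which $U^N$ converges uniformly to a Lipschitz function $U$ with $U_0=0$. By Lemmas \ref{lem:mass} and \ref{lem:boundary}, along it $\langle G,\pi^N_t\rangle\to\langle G,\pi_t\rangle$ uniformly in $t$, for each $G\in C(\T)$. The limit $\pi_t=\rho_t\,dx+\sum_{j\in J_c}\m_j(t)\delta_{x_j}$ is weakly continuous and has $0\le\rho\le b$. It satisfies
\[
\partial_{xx}U_t=\pi_t-\pi_0\quad\text{on }\T\setminus\D_s .
\]

\emph{Step 3.} Proposition \ref{prop:bulk} shows that $\partial_tU=\Phi(\rho)$. Testing the last display against $\partial_tG$ and integrating by parts gives \eqref{eq:weak}. Lemma \ref{lem:boundary} gives the boundary conditions with $\partial_tU_t(x_j)$ in place of $\Phi(\rho(t,x_j))$. Proposition \ref{prop:energy} shows that these two quantities agree, and that $\Phi(\rho)\in L^2(0,T;H^1(\T))$. Thus $\pi$ is a weak solution, and in particular one exists.

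\smallskip
\emph{Step 4.} By Theorem \ref{thm:unique} and weak continuity, $\pi$ depends neither on the subsequences nor on the outcome. So the supremum in \eqref{eq:hdl} tends to $0$ almost surely along the subsequence of Step 1. Since the original sequence was arbitrary, \eqref{eq:hdl} follows.\qed

\section{Compactness}\label{sec:compact}

We say that $f^N\to f$ uniformly if $f^N_t(k)-f_t((k+1)/N)\to0$ uniformly in $t\le T$ and $k$. Convergence on the arc $I_j$ refers to $k_j\le k<k_{j+1}$, for which $(k+1)/N\in I_j$.

\begin{Lem}\label{lem:compact}
Let $\xi$ and $\gamma$ be as in \eqref{eq:dom}. Every subsequence of a good sequence has a further subsequence along which the following hold.
\begin{enumerate}
\item $U^N\to U$ uniformly, where $U$ is Lipschitz on $[0,T]\times\T$, $U_0=0$, and
\[
0\le U_t(x)-U_s(x)\le\Phi(\gamma)(t-s)\qquad(s\le t,\ x\in\T).
\]
\item On each arc $I_j$, $W^N\to W$ uniformly, where $W=\partial_xU$ is continuous on $[0,T]\times I_j$ and Lipschitz in $x$ with constant $\gamma$.
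\end{enumerate}
For $\xi=\zeta^c$, the limits are $U_t\equiv\Phi(c)t$ and $W\equiv0$, so no extraction is needed.
\end{Lem}

\begin{proof}
By \eqref{eq:a} and \eqref{eq:c}, $|U^N_t(l)-U^N_t(k)|\le C|l-k|/N+o(1)$ on the whole torus. Fix a small $\delta>0$. Compare $U^N(k)$ with its average over an interval of $\lfloor\delta N\rfloor$ regular sites that contains or adjoins $k$. Using \eqref{eq:dom}, we get
\[
0\le U^N_t(k)-U^N_s(k)\le\Phi(\gamma)(t-s)+O(\delta)+o(1).
\]
As $\delta$ is arbitrary, the Arzel\`a--Ascoli theorem, which tolerates $o(1)$ errors in the modulus of continuity, gives (1).

By \eqref{eq:a} and \eqref{eq:b}, $W^N_t(k)$ lies within $\gamma\delta+o(1)$ of a difference quotient of $U^N_t$, taken over an interval of macroscopic length $\delta$ in the same arc. Hence
\[
|W^N_t(k)-W^N_s(k)|\le2\gamma\delta+\Phi(\gamma)|t-s|/\delta+o(1).
\]
Together with \eqref{eq:b} and \eqref{eq:c}, this lets us apply the Arzel\`a--Ascoli theorem on each arc. Passing to the limit in \eqref{eq:a} and \eqref{eq:b} gives (2).

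For $\xi=\zeta^c$, Lemma \ref{lem:lln} shows that $U_t$ has average $\Phi(c)t$ on every interval.
\end{proof}

\section{Properties of limit measures}\label{sec:limit}

In Sections \ref{sec:limit}--\ref{sec:energy}, we work along a subsequence given by Lemma \ref{lem:compact} for $\xi=\eta$.

\subsection{Absolute continuity}
Define
\[
\rho_t=\rho_0+\partial_xW_t\ \text{ inside the arcs},\qquad
\m_j(t)=\m_{0,j}+W_t(x_j+)-W_t(x_j-)\quad(j\in J).
\]
The functions $\m_j$ are continuous. In the sense of distributions on all of $\T$,
\begin{equation}\label{eq:Uxx}
\partial_{xx}U_t=\wpi_t-\pi_0,\qquad\text{where }\ \wpi_t=\rho_t\,dx+\sum_{j\in J}\m_j(t)\delta_{x_j}.
\end{equation}
For $j\in J_s$, the number $\m_j(t)$ is the net mass gained by the defect and may be negative. Let $\pi_t$ be $\wpi_t$ with these atoms removed.

\begin{Lem}\label{lem:mass}
Uniformly in $t\le T$ and in $\Lambda=\{k,\dots,l\}$,
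\begin{equation}\label{eq:mass}
\frac1N\sum_{i\in\Lambda}\eta_t(i)-\int_{k/N}^{l/N}\rho_t\,dx\to0,\qquad
\frac{\eta_t(k_j)}N\to\m_j(t)\quad(j\notin J_s).
\end{equation}
Moreover, $0\le\rho\le b$, the path $\pi_t$ is weakly continuous, and $\langle G,\pi^N_t\rangle\to\langle G,\pi_t\rangle$ uniformly in $t$ for each $G\in C(\T)$.
\end{Lem}

\begin{proof}
We know that $\pi^N_0\to\pi_0$ weakly. By \eqref{eq:dom}, the regular sites within distance $\delta N$ of a defect carry mass at most $2b\delta+o(1)$. So the regular part of $\pi^N_0$ converges weakly to $\rho_0\,dx$, and the mass at $k_j$ converges to $\m_{0,j}$ for $j\notin J_s$. Since $\rho_0\,dx$ has no atoms, this gives \eqref{eq:mass} at $t=0$. For general $t$, add \eqref{eq:cons}, summed over $\Lambda$ or taken at $k_j$, and use the uniform convergence of $W^N$.

The bounds on $\rho$ follow from \eqref{eq:mass} and \eqref{eq:dom}. The last two assertions follow on approximating $G$ by step functions, using the continuity of $W$ and \eqref{eq:mass}, respectively.
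\end{proof}

\subsection{Boundary behavior}
The function $t\mapsto U_t(x_j)$ is Lipschitz, and its derivative $v_j$ satisfies $0\le v_j\le\Phi(b)$. Since $U^N$ converges uniformly, defect sites included,
\begin{equation}\label{eq:v}
\int_s^tv_j(r)\,dr=\lim_N\int_s^t\frac{g(\eta_r(k_j))}{\lambda_jN^{\beta_j}}\,dr .
\end{equation}

\begin{Lem}\label{lem:boundary}
If $j\in J_b$, then $\m_j\equiv0$. Moreover, for a.e.\ $t$:
\begin{enumerate}
\item if $j\in J_s$, then $v_j(t)=\Phi(c_0)$;
\item if $j\in J_c$ and $\alpha>0$, then $v_j(t)=\m_j(t)^\alpha/\lambda_j$;
\item if $j\in J_c$ and $\alpha=0$, then $v_j(t)\le1/\lambda_j$, with equality when $\m_j(t)>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
In each case we compute the limit of the integrand in \eqref{eq:v}.

Let $j\in J_b$, and suppose that $\m_j>0$ on some interval $[s,t]$ with $s<t$. By \eqref{eq:mass}, the integrand is asymptotic to $N^{\alpha-\beta_j}\m_j(r)^\alpha/\lambda_j$, uniformly on $[s,t]$. If $\beta_j<\alpha$, this tends to infinity. Otherwise $\alpha=\beta_j=0$, and it equals $1/\lambda_j\ge1>\Phi(b)$. Both cases contradict $v_j\le\Phi(b)$. As $\m_j$ is continuous and nonnegative, it vanishes.

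In case (1), \eqref{eq:cons} and \eqref{eq:c} give $\eta_r(k_j)=\eta_0(k_j)+O(N)$. By Lemma \ref{lem:super}, $\eta_r(k_j)/\ell_N\to1$ uniformly in $r$. So the integrand tends uniformly to $\ell_N^\alpha/a_{k_j}=\Phi(c_0)$.

In case (2), $N^{-\alpha}g(n)-(n/N)^\alpha\to0$ uniformly for $n=O(N)$. By \eqref{eq:mass}, the integrand tends uniformly to $\m_j(r)^\alpha/\lambda_j$.

In case (3), the integrand never exceeds $1/\lambda_j$. It tends to $1/\lambda_j$ on the relatively open set $\{\m_j>0\}$, where $\eta_r(k_j)\to\infty$.
\end{proof}

\section{Replacement in the bulk}\label{sec:bulk}

\begin{Prop}\label{prop:bulk}
The function $u=\partial_tU$ equals $\Phi(\rho)$ a.e.\ on $[0,T]\times\T$.
\end{Prop}

\begin{proof}
Fix a rational $c>0$, an arc $I_j$, and one of the bump functions $\psi$ chosen in Section \ref{sec:main}.

\smallskip
\emph{Step 1.} By Lemmas \ref{lem:lln}, \ref{lem:compact} and \ref{lem:mass}, $H^N$ converges uniformly on $I_j$ to the continuous function
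\[
H_t(x)=W_t(x)+\int_{x_j}^x(\rho_0(y)-c)\,dy .
\]
Since $U^N\to U$ uniformly, the nonnegative measures $N^{-1}\sum_kg_k(\eta_t(k))\,dt\,\delta_{k/N}$ converge weakly to $u\,dt\,dx$. The corresponding measures for $\zeta^c$ converge to $\Phi(c)\,dt\,dx$. In Lemma \ref{lem:coupling}, these measures are integrated against uniformly convergent functions, so we may pass to the limit. With $z=u-\Phi(c)$, we obtain
\begin{equation}\label{eq:limineq}
\iint\big(\partial_t\psi\,H^2-2\,\partial_x\psi\,Hz\big)\,dx\,dt\ge0 .
\end{equation}

\emph{Step 2.} Inside the arc, $\partial_xH=\rho-c$ and $\partial_tH=\partial_t\partial_xU=\partial_xz$ in the sense of distributions. These relations are preserved by mollification in $(t,x)$, which we indicate by a superscript $\theta$. Integrating by parts in $t$ and then in $x$,
\[
\iint\partial_t\psi\,(H^\theta)^2=-2\iint\psi\,H^\theta\,\partial_xz^\theta
=2\iint\big(\partial_x\psi\,H^\theta+\psi\,(\rho^\theta-c)\big)z^\theta .
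\]
The functions $H$, $\rho$ and $z$ are bounded, so their mollifications converge in $L^2$ on the support of $\psi$. Letting $\theta\to0$, we see that \eqref{eq:limineq} says $\iint\psi\,(\rho-c)z\ge0$.

\smallskip
\emph{Step 3.} This holds for all the bump functions, all arcs and all rational $c>0$. Hence, at almost every $(t,x)$,
\[
(\rho-c)\big(u-\Phi(c)\big)\ge0\qquad\text{for all rational }c>0 .
\]
Letting $c\downarrow\rho$ gives $u\le\Phi(\rho)$. If $\rho>0$, letting $c\uparrow\rho$ gives $u\ge\Phi(\rho)$. If $\rho=0$, then $u\ge0=\Phi(\rho)$.
\end{proof}

\section{Energy estimate}\label{sec:energy}

\begin{Prop}\label{prop:energy}
We have $\Phi(\rho)\in L^2(0,T;H^1(\T))$, and $\Phi(\rho(t,x_j))=v_j(t)$ for a.e.\ $t$ and all $j$.
\end{Prop}

\begin{proof}
Let $\sigma=dx+\sum_j\delta_{x_j}$. Let $\dot U_s$ be the function equal to $\Phi(\rho_s)$ off the defects and to $v_j(s)$ at $x_j$. By Proposition \ref{prop:bulk}, it is the time derivative of $U$ in $L^2(\sigma)$.

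\smallskip
\emph{Step 1.} Define the free energy, a bounded function of $t$, by
\[
\mathcal E(t)=\int_\T\int_0^{\rho_t(x)}\Phi(r)\,dr\,dx+\sum_{j\in J_c}\frac{\m_j(t)^{1+\alpha}}{(1+\alpha)\lambda_j}+\sum_{j\in J_s}\Phi(c_0)\m_j(t).
\]
For a.e.\ $s$ and all $t$,
\begin{equation}\label{eq:convex}
\langle\dot U_s,\wpi_t-\wpi_s\rangle\le\mathcal E(t)-\mathcal E(s).
\end{equation}
Indeed, by Lemma \ref{lem:boundary}, this is a sum of tangent line inequalities for convex functions. For $\alpha=0$ and $j\in J_c$, the inequality needed follows from $v_j(s)\m_j(s)=\m_j(s)/\lambda_j$ and $v_j(s)\m_j(t)\le\m_j(t)/\lambda_j$.

\smallskip
\emph{Step 2.} For $0<t<t+h<T$, we claim that
\begin{equation}\label{eq:chain}
\frac12\int_\T(W_{t+h}-W_t)^2\,dx=\int_t^{t+h}\langle\dot U_s,\wpi_t-\wpi_s\rangle\,ds .
\end{equation}
Let a superscript $\theta$ now denote mollification in $s$ only. By \eqref{eq:Uxx}, $\partial_{xx}(U^\theta_s-U_t)=\wpi^\theta_s-\wpi_t$. An integration by parts gives
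\[
\frac d{ds}\,\frac12\int_\T(W^\theta_s-W_t)^2\,dx=\langle\dot U^\theta_s,\wpi_t-\wpi^\theta_s\rangle .
\]
Integrate over $[t,t+h]$ and let $\theta\to0$. The left side converges because $W$ is continuous in time. The right side converges because $\dot U_s$ and $d\wpi_s/d\sigma$ are bounded, so that their mollifications converge in $L^2(ds\otimes\sigma)$. This proves \eqref{eq:chain}.

\smallskip
\emph{Step 3.} Insert \eqref{eq:convex} into \eqref{eq:chain} and integrate in $t$:
\[
\frac12\int_0^{T-h}\!\!\int_\T(W_{t+h}-W_t)^2\,dx\,dt
\le\int_0^h\!\int_0^{T-h}\big(\mathcal E(t)-\mathcal E(t+s)\big)\,dt\,ds
\le h^2\|\mathcal E\|_\infty .
\]
Hence the quotients $(U_{t+h}-U_t)/h$, extended by zero for $t>T-h$, are bounded in $L^2(0,T;H^1(\T))$. As $h\to0$, they converge to $\Phi(\rho)$ in $L^2([0,T]\times\T)$, and so also weakly in $L^2(0,T;H^1(\T))$. Their values at $x_j$ converge to $v_j$ in $L^2(0,T)$. Since evaluation at $x_j$ is a bounded linear functional on $H^1(\T)$, we get $\Phi(\rho(\cdot,x_j))=v_j$.
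\end{proof}

\section{Uniqueness}\label{sec:unique}

\begin{Thm}\label{thm:unique}
Under either \eqref{eq:bc1} or \eqref{eq:bc2}, two weak solutions with the same initial value agree for a.e.\ $t$.
\end{Thm}

\begin{proof}
Let $\bar\pi$, $\bar\rho$, $\bar\m_j$ and $\bar u$ be the differences of the two values of $\pi$, $\rho$, $\m_j$ and $\Phi(\rho)$. For a.e.\ $t$, the function $\bar u_t$ belongs to
\[
\mathcal H=\{f\in H^1(\T):f=0\text{ on }\D_s\}.
\]
Put $V_t=\int_0^t\bar u_s\,ds$. Take $G(t,x)=\chi(t)f(x)$ in \eqref{eq:weak}. Since $C_c^\infty(\T\setminus\D_s)$ is dense in the separable space $\mathcal H$, we find that for a.e.\ $t$,
\begin{equation}\label{eq:diff}
\langle f,\bar\pi_t\rangle=-\int_\T\partial_xf\,\partial_xV_t\,dx\qquad\text{for all }f\in\mathcal H .
\end{equation}
The choice $f=\bar u_t$ gives
\[
\frac d{dt}\,\frac12\int_\T(\partial_xV_t)^2\,dx=-\int_\T\bar u_t\bar\rho_t\,dx-\sum_{j\in J_c}\bar u_t(x_j)\bar\m_j(t).
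\]
Here $\bar u\bar\rho\ge0$ because $\Phi$ is increasing. Also $\bar u_t(x_j)\bar\m_j(t)\ge0$. This is clear under \eqref{eq:bc1}. Under \eqref{eq:bc2}, if the two atoms differ, then the larger one is positive, and its solution takes the maximal value $1/\lambda_j$ at $x_j$.

As $V_0=0$, it follows that $\partial_xV\equiv0$. By \eqref{eq:diff}, for a.e.\ $t$ the measure $\bar\pi_t$ vanishes off $\D_s$. It has no mass on $\D_s$, so it is zero.
\end{proof}

\end{document}
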